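\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Circ}{\operatorname{Circ}}

\title{Hamiltonian Cycles in Circulant Digraphs with Diametral Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the circulant digraphs on $2k$ vertices in which each
vertex is joined to the diametrically opposite one. Locke and Witte
showed that the digraph with steps $k$, $k+2$, $k+3$ has no Hamiltonian
cycle when $6$ divides $k$, and asked whether it is, up to multiplication
by a unit, the only connected example of outdegree three. We prove that
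it is. We also prove that every connected digraph of this kind with
outdegree at least four is Hamiltonian. The main tool is the lattice
path with which Loehr, Warrington and Wilf built the cycles of a
three-line circulant determinant. We take two overlapping copies of that
path modulo $k$ and lift them to a single cycle modulo $2k$.
\end{abstract}

\section{Introduction and statement of results}

This paper starts from a question of Locke and Witte \cite{lw}. For a set
$S$ of nonzero residues modulo $n$, the \textit{circulant digraph}
$\Circ(n;S)$ has vertex set $\Z_n$ and an arc $x\to x+s$ for each
$x\in\Z_n$ and $s\in S$. It is connected when $S$ generates $\Z_n$, and
multiplying $S$ by a unit gives an isomorphic digraph. All cycles below
are directed.

Rankin \cite{ra} determined which circulant digraphs of outdegree two are
Hamiltonian. In outdegree three, Locke and Witte found two families of
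connected digraphs that are not. In the first family two generators
differ by $n/2$, and they characterized the Hamiltonian digraphs of that
form. In the second, $n/2$ is itself a generator. They proved
\cite[Thm.~3.1]{lw} that
\begin{equation}\label{eq:lw}
 \Circ(2k;\,k,\,k+2,\,k+3)\ \text{ has no Hamiltonian cycle if } 6\mid k .
\end{equation}
The smallest case is $\Circ(12;6,8,9)$. We call a set
$w\cdot\{k,k+2,k+3\}$, where $6\mid k$ and $w$ is a unit modulo $2k$, an
\textit{exceptional triple}. Two questions remain about connected
digraphs $\Circ(2k;S)$ with $k\in S$.
\begin{enumerate}
\item\label{q:one} If $|S|=3$ and there is no Hamiltonian cycle, must $S$
be an exceptional triple?
\item\label{q:two} Is there always a Hamiltonian cycle when $|S|\ge4$?
\end{enumerate}

Question \ref{q:one} is the first of the problems posed in the
introduction of \cite{lw}, where a computer search is reported to confirm
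it up to $95$ vertices. The case $S=\{k,2,3\}$ is covered by a theorem of
Morris, Morris and Webb \cite{mmw}. In Section \ref{sec:three} we answer
the question in general.

\begin{theorem}\label{th:one}
Let $k,b,c$ be distinct nonzero elements that generate $\Z_{2k}$. Then
$\Circ(2k;k,b,c)$ is Hamiltonian if and only if $\{k,b,c\}$ is not an
exceptional triple.
\end{theorem}

Locke and Witte also asked whether a connected circulant digraph of
outdegree at least four can fail to be Hamiltonian. Question \ref{q:two}
is the case $k\in S$ of that problem. It is settled in Section
\ref{sec:more}.

\begin{theorem}\label{th:two}
If $S$ generates $\Z_{2k}$, $k\in S$ and $|S|\ge4$, then $\Circ(2k;S)$ is
Hamiltonian.
\end{theorem}

For odd $k$ we have $\Z_{2k}\cong\Z_k\times\Z_2$, and there are no
exceptional triples. This gives the following.

\begin{corollary}
The Cartesian product of a directed $2$-cycle with a connected circulant
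digraph of odd order and outdegree at least two is Hamiltonian.
\end{corollary}

\begin{remark}
Our method comes from Loehr, Warrington and Wilf \cite[\S4]{lww}. To show
that a monomial occurs in a three-line circulant determinant, they confine
a lattice path to a narrow strip. They prove that it reduces to a simple
cycle when its endpoint satisfies a primitivity condition, and they place
disjoint translates of that cycle side by side. Parts (a) and (b) of
Lemma \ref{lem:strip} restate their construction. The new step is to let
two translates overlap, so that together they cover $\Z_k$.
Primitive lattice points were used earlier by Curran and Witte \cite{cw}
to describe Hamiltonian paths in two-generated Cayley digraphs.
\end{remark}

\begin{remark}
We do not solve the problems of \cite{lw} for sets $S$ that do not contain
$n/2$. Besides \eqref{eq:lw}, the only result we use without proof is
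\cite[Thm.~1.3]{mmw}: if $c\not\equiv0,2,3\pmod n$, then $\Circ(n;2,3,c)$
is non-Hamiltonian exactly when $n=6m$, $c\in\{3m+2,3m+3\}$ and $c$ is
even.
\end{remark}

\section{Twin lattice paths}\label{sec:twin}

Let $Q$ be a finite abelian group generated by a family $T$. The lattice
$\Z^T$ has unit vectors $\mathbf e_t$ for $t\in T$, and
$\mathbf e_t\mapsto t$ defines a map onto $Q$. Its kernel $\Lambda$ has
index $|Q|$. We write $|p|$ for the sum of the coordinates of $p\in\Z^T$,
which may be negative. A \textit{lattice path} is a sequence of points in
which each step is a unit vector $\mathbf e_t$.

Consider two lattice paths
\[ P=(p_0,\dots,p_\ell),\qquad P'=(p'_0,\dots,p'_\ell) \]
with $\ell\ge1$, $p_0=p'_0$ and $p_\ell=p'_\ell=p_0+\gamma$, where
$\gamma\in\Lambda$. We call them \textit{twins} of \textit{class} $\gamma$
and \textit{length} $\ell=|\gamma|$ if distinct points of the set
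\[ V=\{p_i,\ p'_i:\ 0\le i<\ell\} \]
have distinct images in $Q$. They are \textit{complete} if $V$ maps onto
$Q$. We allow $P=P'$.

Since $|p_i|=|p'_i|=|p_0|+i$, a point common to both paths has the same
index in each. An index $i$ is \textit{split} if $p_i\ne p'_i$. Thus there
are $|V|-\ell$ split indices. Twins can be restarted at any common point,
by translating the earlier parts of both paths by $\gamma$ and moving them
to the end.

Now let $S=T\cup\{k\}$ generate $\Z_{2k}$, with $k\notin T$, and take
$Q=\Z_k$. Let $\varphi:\Z^T\to\Z_{2k}$ send $\mathbf e_t$ to $t$, so that
$\Lambda=\varphi^{-1}\{0,k\}$.

\begin{lemma}\label{lem:lift}
Suppose that twins of class $\gamma$ have $r$ split indices, and that
$\varphi(\gamma)+rk=k$ in $\Z_{2k}$. Then $\Circ(2k;S)$ has a cycle whose
vertex set is $\varphi(V)+\{0,k\}$. For each $p\in V$ that lies on only one
of the paths, the cycle uses an arc between $\varphi(p)$ and
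$\varphi(p)+k$.
\end{lemma}

\begin{proof}
Start at $\varphi(p_0)$ and take the steps of $P$ in order, inserting a
step $k$ on arrival at each split index. Let $r_i$ be the number of split
indices less than $i$. The walk reaches index $i$ at the vertex
$\varphi(p_i)+r_ik$. It ends at
$\varphi(p_0)+\varphi(\gamma)+rk=\varphi(p_0)+k$.

Continue from there in the same way along $P'$. This time index $i$ is
reached at $\varphi(p'_i)+(r_i+1)k$, and the walk ends at $\varphi(p_0)$.
If $i$ is not split, the two halves visit one each of the two vertices
$\varphi(p_i)+\{0,k\}$. If $i$ is split, the first half visits both of
these and the second half visits both of $\varphi(p'_i)+\{0,k\}$. The
points of $V$ have distinct images modulo $k$, so no vertex is repeated.
\end{proof}

When $P=P'$ this is the usual way of lifting a cycle from a quotient group.
For complete twins we have $r=k-|\gamma|$, so the hypothesis depends only on
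$\gamma$. Define a homomorphism $\psi:\Lambda\to\Z_2$ by
\[ \varphi(\gamma)+k|\gamma|=\psi(\gamma)\,k\quad\text{in }\Z_{2k}, \]
and call $\gamma$ \textit{good} if $\psi(\gamma)\equiv k+1\pmod 2$. Since
$\varphi(\gamma)+(k-|\gamma|)k=(\psi(\gamma)+k)k$, we obtain the following.

\begin{corollary}\label{cor:good}
If there are complete twins whose class is good, then $\Circ(2k;S)$ is
Hamiltonian.
\end{corollary}

\begin{exmp}
Take $k=6$ and $T=\{3,2\}$. The paths with steps $3,2,2,3,2$ and
$3,2,3,2,2$ are complete twins with one split index. Their class is good,
and they lift to the Hamiltonian cycle
\[ (0,3,5,7,1,4,6,9,11,2,8,10) \]
of $\Circ(12;2,3,6)$. For $T=\{9,8\}$ the same lattice paths are again
complete twins. Their class is no longer good, and the walk returns to $0$
after six steps.
\end{exmp}

\begin{lemma}\label{lem:parity}
\textup{(a)} If $k$ and all elements of $T$ are odd, then every
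$\gamma\in\Lambda$ is good.

\textup{(b)} Let $b\in T$ have order $N$ modulo $k$. If $b$ or $k$ is odd,
then $\psi(N\mathbf e_b)\equiv k+b\pmod2$.
\end{lemma}

\begin{proof}
In (a), $\varphi(\gamma)+k|\gamma|$ is even and lies in $\{0,k\}$, so
$\psi(\gamma)=0$. In (b), the number $g=\gcd(b,k)$ is odd and $N=k/g$. Hence
$Nb+kN=(b/g+k/g)k$, and $b/g+k/g\equiv b+k\pmod 2$.
\end{proof}

It remains to build complete twins and to control their class modulo
$2\Lambda$.

\section{Construction of twin paths}\label{sec:cons}

We begin with two generators. Let $T=\{b,c\}$ generate $\Z_k$, and write
$(x,y)$ for $x\mathbf e_b+y\mathbf e_c$. A vector of $\Lambda$ is
\textit{primitive} if it belongs to a basis of $\Lambda$. Fix a primitive
$\gamma=(s,t)$ with $s,t\ge0$, and put
\[ \ell=s+t,\qquad g=\gcd(s,t),\qquad h(x,y)=tx-sy . \]
We call $h(p)$ the \textit{level} of $p$. The levels that occur are the
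multiples of $g$, and each contains exactly $g$ points modulo $\gamma$.

\begin{lemma}\label{lem:strip}
\textup{(a)} For each integer $j$, the points with $j\le h<j+\ell$ form a
doubly infinite lattice path $R_j$, invariant under translation by
$\gamma$.

\textup{(b)} The points with $0\le h<k$, taken modulo $\gamma$, map
bijectively onto $\Z_k$. Also, $g$ divides $k$.

\textup{(c)} Let $L$ be a multiple of $g$ with $\ell\le L<2\ell$ and
$L\le k$. Then $R_0$ and $R_{L-\ell}$ have a common point, and their
segments of length $\ell$ starting there are twins of class $\gamma$. Their
set $V$ consists of one representative modulo $\gamma$ of each point with
$0\le h<L$.
\end{lemma}

\begin{proof}
Along a line $x+y=i$, the levels of consecutive lattice points differ by
$\ell$. So each such line has exactly one point in $R_j$. The two possible
steps from that point change the level by $+t$ and by $-s$, and exactly one
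of them stays in $[j,j+\ell)$. Since $h(\gamma)=0$, this proves (a).

Extend $\gamma$ to a basis $\gamma,\gamma'$ of $\Lambda$. The index of
$\Lambda$ is $k$, so we may assume that $h(\gamma')=k$. Part (b) follows.

In (c), the level $L-\ell$ is a multiple of $g$ and lies in both
$[0,\ell)$ and $[L-\ell,L)$. This gives a common point. The union of the two
intervals is $[0,L)$, and one period of each path gives the stated set $V$.
By (b), its points have distinct images.
\end{proof}

Taking $L=k$ and applying Corollary \ref{cor:good}, we get the criterion
that we use most often.

\begin{corollary}\label{cor:long}
If $\Lambda$ contains a good primitive vector $(s,t)$ with $s,t\ge0$ and
$k/2<s+t\le k$, then $\Circ(2k;k,b,c)$ is Hamiltonian.
\end{corollary}

When both generators are even, shorter vectors can also be used. We
splice in the remaining strips one at a time.

\begin{lemma}\label{lem:splice}
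Let $k$ be odd and let $b,c$ be even. Suppose that $\gamma=(s,t)$ is
primitive, that $s,t\ge1$ and $\ell\le k$, and that the remainder $r$ of $k$
modulo $\ell$ is odd. Then $\Circ(2k;k,b,c)$ is Hamiltonian.
\end{lemma}

\begin{proof}
For $p\in\Z^2$ and $\epsilon\in\Z_2$ write
$p^\epsilon=\varphi(p)+\epsilon k$. Here $\varphi(\gamma)=0$, because it is
even and lies in $\{0,k\}$. Also $g$ divides $r$, since it divides $k$ and
$\ell$. We show, for $L=\ell+r,\ 2\ell+r,\ \dots,\ k$, that there is a cycle
$C_L$ such that
\begin{itemize}
\item the vertices of $C_L$ are the $p^\epsilon$ with $0\le h(p)<L$, and
\item $C_L$ contains an arc $q^\epsilon\to q^{\epsilon+1}$ with
$h(q)=L-g$.
\end{itemize}
The case $L=k$ is the lemma.

For $L=\ell+r$, the twins of Lemma \ref{lem:strip}(c) have $r$ split indices,
so Lemma \ref{lem:lift} applies. The level $L-g$ is at least $\ell$. Its
points therefore lie on only one of the two paths, which gives the required
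arc.

Suppose that $C_L$ has been found and that $L<k$. Put
\[ u=q-(0,1),\qquad z=q+(1,-1),\qquad u'=q+(1,0). \]
Their levels are $L-g+s$, $L-g+\ell$ and $L-g+t$, all in $[L,L+\ell)$. Hence
$u,z,u'$ are consecutive points of $R_L$. By Lemma \ref{lem:strip}(b), this
path gives two disjoint cycles of length $\ell$, one for each value of the
superscript, and both are disjoint from $C_L$. Replace the arc
$q^\epsilon\to q^{\epsilon+1}$ by
\[ q^\epsilon\to (u')^\epsilon\to\cdots\to z^\epsilon\to z^{\epsilon+1}
   \to\cdots\to u^{\epsilon+1}\to q^{\epsilon+1}, \]
where each dotted part follows one of these two cycles through all of its
vertices. The first step is $b$ and the last is $c$. The result is
$C_{L+\ell}$, with $z^\epsilon\to z^{\epsilon+1}$ as its distinguished arc.
\end{proof}

We next show how to add a generator. For this lemma, $Q$ is any finite
abelian group generated by $T$. Call complete twins \textit{anchored} if
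their length is at least $3$ and $p_i=p'_i$ for $0\le i\le3$.

\begin{lemma}\label{lem:extend}
Let $b\in T$ have order $N\ge2$ in $Q$. Suppose that $Q/\langle b\rangle$,
generated by $T\setminus\{b\}$, has anchored twins of length $\ell$.

\textup{(a)} The group $Q$ has anchored twins of length at least $4$.

\textup{(b)} If $\ell\ge4$, then for some $\gamma$ the group $Q$ has complete
twins of each of the classes $\gamma$ and $\gamma-N\mathbf e_b$.
\end{lemma}

\begin{proof}
Write a point of $\Z^T$ as $(p,x)$, where the \textit{height} $x$ is the
coordinate belonging to $b$. Let $P,P'$ be the given twins, of class
$\gamma_1$. Choose integers $u_0,u_1,u_2\in[0,N-1]$ with
\[ u_0+u_1\le N,\qquad u_1+u_2\le N, \]
taking $u_2=0$ if $\ell=3$. Set $u_i=0$ for all other $i$, and put
\[ U=u_0+u_1+u_2,\qquad x_i=i(N-1)-\sum_{j<i}u_j. \]

We replace each point of index $i<\ell$ by a run of $b$-steps. Over $p_i$ the
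first path climbs from height $x_i$ to height $x_i+N-1-u_i=x_{i+1}$. Over
$p'_i$ the second path climbs from $x_i+u_{i-1}$ to
$x_i+N-1=x_{i+1}+u_i$. The original steps join consecutive runs. Since
$u_{-1}=u_{\ell-1}=0$, the new paths have the same endpoints, and these
differ by
\[ \gamma(U)=\bigl(\gamma_1,\ \ell(N-1)-U\bigr). \]

For $i\le3$ the two runs lie over the same point. Together they cover the
$N$ heights from $x_i$ to $x_i+N-1$, because $u_{i-1}+u_i\le N$. For $i\ge4$
each run covers all of these heights. So, apart from their final point, the
new paths cover exactly $N$ consecutive heights over each point of the old
set $V$. They are therefore complete twins for $Q$ whenever
$\gamma(U)\in\Lambda$. The image of $\gamma_1$ in $Q$ lies in
$\langle b\rangle$, so this happens for exactly one residue class of $U$
modulo $N$.

For (a), take $(u_0,u_1,u_2)=(U,0,0)$ with the appropriate $U\in[0,N-1]$. The
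new paths share the last point over $p_1$, all $N$ points over $p_2$, and the
first point over $p_3$. These are $N+2\ge4$ consecutive points, and we restart
at the first of them. The new length is $\ell N-U\ge2N+1$.

For (b), it suffices to realize every $U\in[0,2N-1]$. Use $(U,0,0)$ for
$U\le N-1$, use $(N-1,0,U-N+1)$ for $N\le U\le2N-2$, and use $(N-1,1,N-1)$ for
$U=2N-1$.
\end{proof}

\section{Outdegree three}\label{sec:three}

Throughout this section $k,b,c$ are distinct nonzero generators of $\Z_{2k}$.
In particular, $b$ and $c$ generate $\Z_k$ and neither is $0$ modulo $k$.
Exceptional triples are not Hamiltonian by \eqref{eq:lw}, so Theorem
\ref{th:one} follows from the next two lemmas.

\begin{lemma}\label{lem:even}
If $b$ and $c$ are both even, then $\Circ(2k;k,b,c)$ is Hamiltonian.
\end{lemma}

\begin{proof}
Here $k$ is odd and $\varphi$ vanishes on $\Lambda$. So $\gamma$ is good
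exactly when $|\gamma|$ is even. Let $e=\gcd(b-c,k)$ and $N=k/e$. Both are odd,
and $N\ge3$ because $b\not\equiv c\pmod k$. Modulo $e$ we have
$sb+tc\equiv(s+t)c$, and $c$ is a unit. Hence $e$ divides $|\gamma|$ for every
$\gamma\in\Lambda$.

The congruence $s(b-c)+(k-e)c\equiv0\pmod k$ has a solution $s\in[0,N-1]$.
Then $\Gamma=(s,\,k-e-s)$ lies in $\Lambda$ and has nonnegative coordinates.
The number $|\Gamma|=k-e$ is even and exceeds $k/2$. Write $\Gamma=m\gamma$ with
$m\ge1$ and $\gamma$ primitive. Then $\ell=|\gamma|$ is a multiple of $e$ that
divides $k-e$.

Suppose that $\ell>e$. Then the remainder of $k$ modulo $\ell$ is $e$, which is
odd. A primitive vector on a coordinate axis has length dividing $k$, so both
coordinates of $\gamma$ are positive. Lemma \ref{lem:splice} applies.

Suppose instead that $\ell=e$, so that $m=N-1$. We cannot have $e=1$, since
neither $(1,0)$ nor $(0,1)$ is in $\Lambda$. Thus $e\ge3$, and by symmetry we may
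assume that the first coordinate of $\gamma$ is at least $2$. The vectors
$\gamma$ and $(-N,N)$ lie in $\Lambda$ and have determinant $Ne=k$, so they form
a basis. Therefore $(N-1)\gamma+(-N,N)$ is primitive. Its coordinates are
nonnegative and their sum is $k-e$, so Corollary \ref{cor:long} applies.
\end{proof}

\begin{lemma}\label{lem:odd}
If $b$ is odd and $\{k,b,c\}$ is not an exceptional triple, then
$\Circ(2k;k,b,c)$ is Hamiltonian.
\end{lemma}

\begin{proof}
If $b$ is a unit, the $b$-arcs form a Hamiltonian cycle. So assume that
$e=\gcd(b,k)$, which is odd, is at least $3$. Put $N=k/e$. Then $N\ge2$, and
$N\ge3$ if $k$ is odd. Since $c$ generates $\Z_k/\langle b\rangle\cong\Z_e$, the
lattice $\Lambda$ has a basis
\[ X=(N,0),\qquad Z=(y-e,\ e), \]
where $y=|Z|$ may be changed by any multiple of $N$. By Lemma
\ref{lem:parity}(b), $\psi(X)\equiv k+1$. So $X$ is good, as is every vector
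congruent to $X$ modulo $2\Lambda$. With one exception in Case 4, we find a
vector to which Corollary \ref{cor:long} applies.

\medskip\noindent\textit{Case 1: $k$ and $c$ are odd.} Every vector is good, by
Lemma \ref{lem:parity}(a). Choose $\gamma=iX+Z$ with $k-N<|\gamma|\le k$. It is
primitive, $|\gamma|>k/2$, and its first coordinate is
$|\gamma|-e\ge(e-1)N+1-e\ge0$.

\medskip\noindent\textit{Case 2: $e\ge5$ and $k$ is even.} Now $\psi(X)=1$, so
the primitive vector $iX+Z$ is good for every second $i$. Choose a good one,
$\gamma$, with $k-2N<|\gamma|\le k$. Then $|\gamma|>3k/5$, and the first
coordinate is at least $(e-2)N+1-e\ge e-3$.

\medskip\noindent\textit{Case 3: $e\ge5$ and $k$ is odd.} For odd $i$ the vector
$iX+2Z$ is primitive and good. Choose one, $\gamma$, with $k-2N<|\gamma|\le k$.
Again $|\gamma|>3k/5$, and the first coordinate is at least
$(e-2)N+1-2e\ge e-5$.

\medskip\noindent\textit{Case 4: $e=3$, and Case 1 does not hold.} Here $k=3N$.
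Choose $Z$ so that $-N/2<y\le N/2$.

If $y\le0$, take $\gamma=3X+2Z$. It is primitive and good, and
$|\gamma|=3N+2y\in(2N,3N]$. Its first coordinate $3N+2y-6$ is positive if
$N\ge3$. If $N=2$, then $y=0$ and that coordinate is $0$.

If $y\ge2$, let $j$ be the least integer with $2jy>N/2$, and take
$\gamma=X+2jZ$. It is primitive and good. Since $2jy\le N/2+2y\le3N/2$, we have
$3N/2<|\gamma|\le5N/2$. The first coordinate is $N+2j(y-3)$, which is positive
if $y\ge3$. If $y=2$, then $N\ge4$ and $j\le N/8+1$, so $N-2j\ge3N/4-2>0$.

There remains $y=1$, that is, $Z=(-2,3)$. Then $3c-2b=vk$ in $\Z_{2k}$ for some
$v\in\{0,1\}$. With $w=b-c$ we get
\[ c=2w+vk,\qquad b=3w+vk, \]
and $\gcd(w,k)=1$ because $b$ and $c$ generate $\Z_k$. If $v=0$, then $w$ is odd
because $b$ is. So $w$ is a unit, and the digraph is isomorphic to
$\Circ(2k;2,3,k)$, which is Hamiltonian by \cite[Thm.~1.3]{mmw}. If $v=1$, then
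$k$ is even, since otherwise Case 1 would hold. Hence $6\mid k$ and $w$ is a
unit, and $\{k,c,b\}=w\cdot\{k,k+2,k+3\}$. This was excluded.
\end{proof}

\section{Larger outdegree}\label{sec:more}

Let $S=T\cup\{k\}$ be as in Theorem \ref{th:two}. If some two elements $b,c$ of
$T$ generate $\Z_k$, then Theorem \ref{th:one} gives a Hamiltonian cycle unless
$\{k,b,c\}$ is exceptional. So two situations are left, and the following two
lemmas complete the proof of Theorem \ref{th:two}.

\begin{lemma}\label{lem:many}
If no two elements of $T$ generate $\Z_k$, then $\Circ(2k;S)$ is Hamiltonian.
\end{lemma}

\begin{proof}
Deleting generators, we may assume that $T$ is a minimal generating set of
$\Z_k$, of size $j\ge3$. For $t\in T$ let $m_t\ge2$ be the index in $\Z_k$ of the
subgroup generated by $T\setminus\{t\}$. These indices are pairwise coprime,
since a prime dividing two of them would divide $k$ and every element of $T$. In
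particular, at most one of them equals $2$.

Order $T$ as $t_1,\dots,t_j$ in the following way. Choose $t_j\not\equiv k\pmod2$
if there is such an element, and choose $t_j$ arbitrarily otherwise. Then choose
$t_1\ne t_j$ with $m_{t_1}\ge3$. Let
\[ Q_i=\Z_k/\langle t_{i+1},\dots,t_j\rangle . \]
Then $Q_{i-1}=Q_i/\langle t_i\rangle$, and by minimality $t_i$ has order at least
$2$ in $Q_i$.

The group $Q_1$ is generated by $t_1$ and has order $m_{t_1}\ge3$. The straight
path of that length, taken twice, is a pair of anchored twins for $Q_1$. Apply
Lemma \ref{lem:extend}(a) for $i=2,\dots,j-1$. As $j\ge3$, this gives anchored
twins of length at least $4$ for $Q_{j-1}$. By Lemma \ref{lem:extend}(b), $\Z_k$
has complete twins of classes $\gamma$ and $\gamma-N\mathbf e_{t_j}$, where $N$ is
the order of $t_j$ modulo $k$.

If $t_j\not\equiv k\pmod2$, then $\psi(N\mathbf e_{t_j})=1$ by Lemma
\ref{lem:parity}(b), so one of the two classes is good. Otherwise all elements of
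$T$ have the parity of $k$. They cannot all be even when $k$ is, so all are odd,
and both classes are good by Lemma \ref{lem:parity}(a). Now apply Corollary
\ref{cor:good}.
\end{proof}

\begin{lemma}\label{lem:fourth}
If $S$ properly contains an exceptional triple, then $\Circ(2k;S)$ is
Hamiltonian.
\end{lemma}

\begin{proof}
We may assume that $6\mid k$ and
\[ S=\{k,\ k+2,\ k+3,\ k+\delta\},\qquad \delta\not\equiv0,2,3,k\pmod{2k}. \]
Modulo $k$ the available steps are $2$, $3$ and $\delta$. Since $k$ is even, a
class is good exactly when these steps, added over one of the paths, total $k$
modulo $2k$. We describe a path by its vertices in $\Z$, to be read modulo $k$.

\medskip\noindent\textit{Case 1: $\delta\equiv k+2$ or $k+3\pmod{2k}$.} The path
\[ 0,\,2,\,\dots,\,k-4,\ \ k-1,\ \ k+1,\,k+3,\,\dots,\,2k-3,\ \ 2k \]
and the path obtained from it by changing $k-1$ to $k-2$ are complete twins with
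total $2k$. They share their first step, which is $2$, and their last step, which
is $3$. Replacing the appropriate one of these by $\delta$ in both paths changes
the total to $k$ modulo $2k$.

\medskip\noindent\textit{Case 2: $\delta$ is odd and
$\delta\not\equiv k+3\pmod{2k}$.} The set $\{k,k+2,k+\delta\}$ generates $\Z_{2k}$.
Suppose that it equals $w\cdot\{k,k+2,k+3\}$ for a unit $w$. Comparing parities
gives $2w\equiv2$ and $3w\equiv\delta\pmod{2k}$. Thus $w\in\{1,k+1\}$ and
$\delta\in\{3,k+3\}$, which is not so. Hence Theorem \ref{th:one} applies.

\medskip
In the remaining cases $\delta$ is even and $\delta\not\equiv0,2\pmod k$. We will
use the step $\delta$ an even number of times, so only its value modulo $k$
affects the total.

\medskip\noindent\textit{Case 3: $\delta\equiv4\pmod k$.} Take the permutation
$x\mapsto x+3$ of $\Z_k$ and alter it so that
\[ 0\mapsto4,\qquad1\mapsto3,\qquad4\mapsto8,\qquad5\mapsto7 . \]
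This composes it with the transpositions $(0\ 1)$ and $(4\ 5)$, which join its
three cycles into one. That cycle has two steps $4$ and total $3k$. We use it as
both $P$ and $P'$.

\medskip\noindent\textit{Case 4: $\delta\equiv-\eta\pmod k$, with $\eta$ even and
$2\le\eta\le k-6$.} We first list a path from $1$ to $m-1$ that visits each of
$0,1,\dots,m$ once, for some odd $m\le k-1$. Its steps are $2$, $3$ and an even
number of steps $-\eta$. A bracket $[x,y]$ stands for the run $x,x+3,\dots,y$.
Paths of this shape occur in \cite[\S3]{mmw}.
\[
\begin{array}{l|c|l}
 \eta & m & \text{path}\\ \hline
 \eta\equiv0\ (6) & \eta+3 & [1,\eta+1],\ \eta+3,\ [3,\eta],\ 0,\ [2,\eta+2]\\
 \eta\equiv4\ (6) & \eta+3 & [1,\eta],\ 0,\ [2,\eta+1],\ \eta+3,\ [3,\eta+2]\\
 \eta\equiv2\ (6),\ \eta\ge8 & \eta+5 &
   1,\ [3,\eta+1],\ \eta+3,\ \eta+5,\ [5,\eta],\ 0,\ 2,\ [4,\eta+2],\ \eta+4\\
 \eta=2 & 9 & 1,\ 4,\ 2,\ 0,\ 3,\ 6,\ 9,\ 7,\ 5,\ 8
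\end{array}
\]
In the first three rows $m\le\eta+5\le k-1$. In the last row $k\ge8$, and hence
$k\ge12$.

Both twins begin with this path. From $m-1$, the first takes steps $2$ as far as
$k-2$ and then one step $3$. The second takes one step $3$ and then steps $2$ as
far as $k+1$. They have the same steps, so they end at the same lattice point. The
first covers the even numbers from $m+1$ to $k-2$, and the second covers the odd
numbers from $m+2$ to $k-1$. The twins are therefore complete, and their total is
$(k+1)-1=k$.

\medskip
In Cases 1, 3 and 4, Corollary \ref{cor:good} now gives a Hamiltonian cycle.
\end{proof}

\end{document}
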